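\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ssl}{\mathrm{SSL}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\TEXP}{\mathrm{2EXPSPACE}}
\newcommand{\TOWER}{\mathrm{TOWER}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\Diamond}
\newcommand{\up}{{\uparrow}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Dem}{\mathrm{Dem}}
\newcommand{\Typ}{\mathrm{Typ}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\lb}[1]{\mathsf{#1}}
\newcommand{\fm}[1]{\mathit{#1}}
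\newcommand{\goto}{\mathit{goto}\ }

\title{The Complexity of the Logic of Subset Spaces\\ under Closure Conditions:\\
Intersection Spaces, Topological Spaces,\\ and Union Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of subset spaces is known to be $\EXPSPACE$-complete. We determine its complexity when the family of sets is closed under intersections, under unions, or under both. The logic of intersection spaces, for which no decision procedure was known, is decidable and $\TEXP$-complete. Topologic, the logic of topological spaces, is $\TOWER$-complete and hence not elementary. The logic of spaces closed under unions is undecidable.
\end{abstract}

\noindent{\bf Keywords:} subset space logic, intersection spaces, directed spaces, topologic, satisfiability problem, complexity theory

\section{Introduction}

The subject of this article is the bimodal logic of knowledge and effort of Moss and Parikh~\cite{MP}. Its formulas speak about points and about a family of sets, the possible results of observations. Hertling and Krommes~\cite{HK1,HK2} proved that the logic $\ssl$ of arbitrary families is $\EXPSPACE$-complete. In the intended applications, however, two observations can be combined, so that the family is closed under intersections, and often it is a topology. As far as we know, even the decidability of the logic of intersection spaces was open, and so was the complexity of the logic of topological spaces. We prove the following theorems.

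\begin{theorem}\label{thm:main}
The logic of intersection spaces is decidable. Its satisfiability problem is $\TEXP$-complete under logspace reduction.
\end{theorem}

\begin{theorem}\label{thm:second}
Satisfiability in topological spaces is $\TOWER$-complete under elementary reduction. Satisfiability in union spaces is undecidable.
\end{theorem}

This settles the satisfiability problem for all combinations of the two closure conditions.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
The family is closed under & satisfiability is & \\ \hline\hline
no operation & $\EXPSPACE$-complete & \cite{HK1,HK2} \\ \hline
intersections & $\TEXP$-complete & Theorems~\ref{thm:upper}, \ref{thm:lower} \\ \hline
intersections and unions & $\TOWER$-complete & Theorem~\ref{thm:top} \\ \hline
unions & $\Pi^0_1$-complete & Theorem~\ref{thm:union} \\ \hline
\end{tabular}
\end{center}

We review the history of these problems. Dabrowski, Moss, and Parikh~\cite{DMP} proved completeness and decidability for $\ssl$. For topological spaces, whose logic is called \emph{topologic}, Georgatos~\cite{G1,G2} proved completeness, the finite model property, and decidability; see also \cite{DMP}. The intermediate case of intersection spaces was left open in \cite{DMP}. Weiss introduced the larger class of directed spaces and showed that it has the same logic, and Weiss and Parikh~\cite{WP} presented an infinite system of axioms for it. We use no axiomatization, and we obtain Weiss's equivalence again along the way. The question of the complexity of $\ssl$ and its relatives appears in the survey of Parikh, Moss, and Steinsvold~\cite{PMS}. The papers \cite{HK1,HK2} answer it for $\ssl$ and are the closest earlier work.

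Intersections cause the following difficulty. In $\ssl$ every need for a smaller set can be met independently of the others, so the sets can be arranged in a tree. In an intersection space the sets chosen for a point $x$ have a common subset. The points required in this subset lie in all the sets chosen for $x$, and in each of them they may need further sets. These have a common subset again, and so on. The main step of our upper bound, Lemma~\ref{lem:close}, shows how to do with exponentially many successive rounds of this growth. The lower bound exploits the same growth as a memory.

Section~\ref{sec:prep} introduces tableaux and some tools from model theory. Section~\ref{sec:upper} contains the decision procedure for intersection spaces, and Section~\ref{sec:lower} the matching lower bound. Sections~\ref{sec:top} and~\ref{sec:union} treat topological spaces and union spaces. Each of these last two sections can be read directly after Section~\ref{sec:not}.

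\section{Notations and Preliminaries}\label{sec:not}

Formulas are built from propositional variables with $\neg$, $\wedge$, $\D$, and $L$. We put $\Box:=\neg\D\neg$ and $K:=\neg L\neg$. A \emph{model} consists of a set $X$ of points, a family $\cO$ of nonempty subsets of $X$, called \emph{opens}, and a truth value for each variable at each point. Formulas are evaluated at pairs $(x,U)$ with $x\in U\in\cO$. The value of a variable depends only on $x$, and
\begin{align*}
x,U\models L\psi &\iff y,U\models\psi \text{ for some } y\in U,\\
x,U\models \D\psi &\iff x,V\models\psi \text{ for some } V\in\cO \text{ with } x\in V\subseteq U.
\end{align*}
The truth of a Boolean combination $\theta$ of formulas $L\psi$ depends only on the open. For such $\theta$, the formula $L\D\theta$ holds at $U$ iff $\theta$ holds at some open $V\subseteq U$.

A \emph{neighbourhood} of $x$ is an open containing $x$, and $\cN(x)$ is the set of all of them. A nonempty preordered set is \emph{directed} if any two elements have a common lower bound. A property holds \emph{cofinally} in it if it holds at or below every element. We write $\up d:=\{d' : d'\geq d\}$. Opens are ordered by inclusion. We call $(X,\cO)$
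\begin{itemize}
\item a \emph{directed space} if every nonempty $\cN(x)$ is directed,
\item an \emph{intersection space} if every nonempty intersection of two opens is open,
\item a \emph{union space} if the union of any two opens is open,
\item a \emph{lattice space} if it is both an intersection space and a union space.
\end{itemize}
Intersection spaces are directed, and topological spaces (without the empty set) are lattice spaces. Truth at $(x,U)$ depends only on the nonempty opens inside $U$. Hence it makes no difference whether $X$ and $\emptyset$ are required to be open, and a satisfiable formula may be assumed to hold at a pair $(x,X)$.

$\TEXP$ is the class of languages decidable in space $2^{2^{p(n)}}$ for a polynomial $p$. It equals alternating doubly exponential time~\cite{CKS}. Let $\tow(0):=1$ and $\tow(k+1):=2^{\tow(k)}$. The class $\TOWER$ consists of the languages decidable in time $\tow(e(n))$ for an elementary function $e$; see \cite{Sch}.

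\section{Preparations for the Decision Procedure}\label{sec:prep}

In this section and the next one we fix a formula $\varphi$ of length $n$. We assume that it has a subformula $L\top$, where $\top$ is a propositional tautology. The use of types and runs follows the quasimodel method~\cite{GKWZ}. As in \cite{HK1}, the depth of a tableau will be bounded by the length of certain decreasing sequences.

\subsection{Types, Diagrams, and Runs}

A \emph{type} is a set $\tau$ of subformulas of $\varphi$ that respects $\neg$ and $\wedge$ and that contains, together with $\psi$, also $\D\psi$ and $L\psi$ whenever these are subformulas of $\varphi$. Let $\Theta$ be the set of types and $T:=|\Theta|\leq 2^n$. We write $\tau'\leq\tau$ if the two types contain the same variables and every formula $\D\psi$ in $\tau'$ is in $\tau$. The \emph{colour} $\col(\tau)$ is the set of formulas $L\psi$ in $\tau$. Every colour contains $L\top$.

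In a model, $\tp(x,U)$ is the type consisting of the subformulas true at $(x,U)$. Its colour depends only on $U$ and is denoted $\col(U)$. If $x\in V\subseteq U$ then $\tp(x,V)\leq\tp(x,U)$. If $\cN(x)$ is directed then some type is taken by $x$ cofinally in $\cN(x)$. We call it a \emph{final type} of $x$. It lies below all types of $x$.

\begin{definition}
A \emph{diagram} is a preordered set in which every element has a colour. A \emph{homomorphism} is a monotone, colour preserving map, and $P\to D$ means that there is one from $P$ to $D$. For a diagram $D$, let $D\otimes\Theta$ be the diagram of all pairs $(d,\tau)$ with $\col(d)=\col(\tau)$, ordered componentwise.
\begin{enumerate}
\item A set $Z\subseteq D\otimes\Theta$ is \emph{fulfilling} if for all $(d,\tau)\in Z$ and $\D\psi\in\tau$ there is $(d',\tau')\leq(d,\tau)$ in $Z$ with $\psi\in\tau'$. A \emph{run} in $D$ is a fulfilling set that has a least element.
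\item Let $P$ be a diagram and $t$ a type. We say that $D$ \emph{answers} $(P,t)$ if there are a run $Z$ in $D$ and an element $z=(d,t)$ of $Z$ such that $P\to\{z'\in Z: z'\geq z\}$.
\end{enumerate}
\end{definition}

A run describes the neighbourhoods of one point. The pair $(P,t)$ asks for a point that lies in all the opens described by $P$ and has type $t$ below them. If $D$ answers $(P,t)$ and $P'\to P$ then $D$ answers $(P',t)$.

\subsection{Tableaux}

A \emph{letter} is a nonempty set $E$ of colours. We regard it as a cluster, that is, as a diagram with one element for each colour in $E$ and with the universal preorder. For a word $\pi=E_1\ldots E_k$, the diagram $D+\pi$ is obtained by placing $E_1$ below all of $D$, then $E_2$ below $E_1$, and so on. Put
\[ \ell:=2T(T^2+1). \]
A \emph{demand} is a pair $(\pi,t)$ of a word of length at most $\ell$ and a type. There are $2^{2^{O(n)}}$ demands. The empty word is denoted $\varepsilon$.

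\begin{definition}
A \emph{tableau} for $\varphi$ is a finite rooted tree in which every node $a$ carries a finite diagram $D_a$ and a set $B_a$ of demands such that the following conditions hold.
\begin{enumerate}
\item[(T0)] The root carries a demand $(\varepsilon,t_0)$ with $\varphi\in t_0$.
\item[(T1)] For all $d\in D_a$ and $L\psi\in\col(d)$ there are a node $b$, equal to $a$ or an ancestor of $a$, and $(\pi,t)\in B_b$ with $\psi\in t$, $\col(t)=\col(d)$, and $\up d\to D_b+\pi$.
\item[(T2)] For every $(\pi,t)\in B_a$ there is a node $b$, equal to $a$ or a child of $a$, such that
\begin{itemize}
\item $D_b$ answers $(D_a+\pi,t)$, or
\item $D_a+\pi\to D_b+\pi'$ for some $(\pi',t)\in B_b$, where $|\pi'|<|\pi|$ if $b=a$.
\end{itemize}
\end{enumerate}
\end{definition}

\subsection{Saturated Models and Chains}

We regard a model as a first-order structure with two sorts, points and opens. Extensionality, nonemptiness of the opens, directedness, and the relations $\tp(x,U)=\tau$ are first-order expressible. We use the following standard facts \cite[Section 5.1]{CK}. Every structure for a countable language has an $\aleph_1$-saturated elementary extension. In an $\aleph_1$-saturated structure, a countable set of formulas with parameters, in countably many free variables, is satisfiable if each of its finite subsets is. We write \emph{saturated} for $\aleph_1$-saturated.

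A \emph{chain} is a sequence $\gamma$ of opens $\gamma(0)\supseteq\gamma(1)\supseteq\cdots$, not necessarily strictly decreasing. We write $\gamma'\leq\gamma$ if every member of $\gamma$ contains a member of $\gamma'$. The letter $E(\gamma)$ consists of the colours that occur infinitely often in $\gamma$. If $S$ is a monotone map from opens to subsets of a finite set then $S(\gamma)$ denotes the eventual value of $S$ on $\gamma$.

\begin{lemma}\label{lem:stable}
Let $I\subseteq\cO$. Let $S$ and $\lambda$ map $I$ to subsets of finite sets, and let $S$ be monotone. Put
\[ J(U):=\bigcup\{\lambda(V): V\in I,\ V\subseteq U,\ S(V)=S(U)\}. \]
Every $U\in I$ contains some $U'\in I$ with $S(U')=S(U)$ that is \emph{stable}: all $V\subseteq U'$ in $I$ with $S(V)=S(U')$ satisfy $J(V)=J(U')$. There is a chain in $I$ starting at $U'$ on which $S$ is constant and on which every element of $J(U')$ belongs to infinitely many values of $\lambda$.
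\end{lemma}

\begin{proof}
On the opens $U'\subseteq U$ in $I$ with $S(U')=S(U)$ the map $J$ is monotone. Choose $U'$ with $J(U')$ minimal. For the chain, go through $J(U')$ cyclically and always choose a witness inside the previous one. If $J(U')$ is empty, take the constant chain.
\end{proof}

For a letter $E$ let $\vec E$ list its colours in a fixed order. Let $\Dem(U)$ be the set of demands $(E_1\ldots E_k,t)$ with the following property: for every $j$ there is a finite decreasing sequence of opens inside $U$ with the colours $\vec E_1^{\,j}\ldots\vec E_k^{\,j}$, followed by one more open in which some point has type $t$. Repetitions of opens are allowed. For each $j$ this is a first-order property of $U$. Hence $\Dem(U)$ does not change in elementary extensions. Put
\[ \Typ(U):=\{t:(\varepsilon,t)\in\Dem(U)\}. \]
This is the nonempty set of types occurring at opens inside $U$, and it is first-order definable. Both $\Dem$ and $\Typ$ are monotone.

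\begin{lemma}\label{lem:dem}
Let $\gamma$ be a chain in a saturated model.
\begin{enumerate}
\item If $\gamma'\leq\gamma$, $(\pi,t)\in\Dem(\gamma')$, and $|\pi|<\ell$ then $(E(\gamma')\pi,t)\in\Dem(\gamma)$.
\item $\gamma$ has a lower bound $U\in\cO$ with $\Dem(U)=\Dem(\gamma)$.
\item If $(E\pi,t)\in\Dem(\gamma)$ then there is $\gamma'\leq\gamma$ with $E(\gamma')=E$ and $(\pi,t)\in\Dem(\gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Every member of $\gamma$ contains a tail of $\gamma'$. Spell the first letter $j$ times in this tail and continue inside the last open used.

2. The conditions $U\subseteq\gamma(k)$, for all $k$, and $\Dem(U)\supseteq\Dem(\gamma)$ form a countable set of formulas. Every finite subset is satisfied by a member of $\gamma$.

3. Take $U$ as in 2. We ask for $U\supseteq V_0\supseteq V_1\supseteq\cdots$ with the colours $\vec E\vec E\ldots$ and with $(\pi,t)\in\Dem(V_k)$ for all $k$. This countable set of formulas is finitely satisfiable because $(E\pi,t)\in\Dem(U)$.
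\end{proof}

\section{A $\TEXP$-Algorithm for Intersection Spaces}\label{sec:upper}

The goal of this section is the upper bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:upper}
Satisfiability in intersection spaces coincides with satisfiability in directed spaces and can be decided in space $2^{2^{O(n)}}$.
\end{theorem}

We derive it from the following proposition.

\begin{proposition}\label{prop:tab}
\begin{enumerate}
\item If $\varphi$ has a tableau then it is satisfiable in an intersection space.
\item If $\varphi$ is satisfiable in a directed space then it has a tableau in which the height and the sizes of all diagrams are bounded by $2^{2^{O(n)}}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first assertion is immediate. For the second, guess a tableau within the given bounds depth first, keeping only the current branch. Condition (T1) refers only to this branch. For (T2), go through the demands of the current node one at a time. If a child is needed, guess it, check it recursively, and erase it. Runs and homomorphisms can be guessed and checked in space polynomial in the size of the data. Savitch's theorem removes the nondeterminism.
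\end{proof}

The first part of Proposition~\ref{prop:tab} is proved in Subsection~\ref{sub:model}, the second in Subsections~\ref{sub:systems} and~\ref{sub:small}.

\subsection{Construction of a Model}\label{sub:model}

Let a tableau be given. Call $(P,t)$ \emph{answered} if some diagram of the tableau answers it. By (T2), $(D_a+\pi,t)$ is answered for all $(\pi,t)\in B_a$; use induction from the leaves to the root and, at a fixed node, on $|\pi|$.

We build a countable coloured partial order $O$. New elements are never placed above old ones. For every $u\in O$ the set $\up u$ will be finite and will have a homomorphism into a diagram of the tableau. A \emph{task} is a pair $(u,t)$ such that $\col(t)=\col(u)$ and $(\up u,t)$ is answered. A homomorphism $g$ maps $\up u$ into $\up g(u)$. Therefore (T1) implies:
\begin{equation}\label{eq:task}
\text{for all $u\in O$ and $L\psi\in\col(u)$ there is a task $(u,t)$ with $\psi\in t$.}
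\end{equation}
We start with one element $u_0$ of colour $\col(t_0)$. By (T0), $(u_0,t_0)$ is a task. In $\omega$ rounds we execute every task that ever arises twice, one execution per round.

To execute $(u,t)$, take a run $Z$, an element $z=(d,t)\in Z$, and a homomorphism $h$ from $\up u$ into the part of $Z$ above $z$. Redefine $h(u):=z$; then $h$ is still a homomorphism. We define finite upward closed sets $F_0:=\up u\subseteq F_1\subseteq\cdots$, each with a least element, and extend $h$ to them. The set $F_{i+1}$ arises from $F_i$ in two steps.
\begin{enumerate}
\item For all $w\in F_i$ and all $z'\leq h(w)$ in $Z$, add an element $w'$ whose strict upper bounds are the elements of $\up w$. Put $h(w'):=z'$.
\item Add an element whose strict upper bounds are the elements of $F_i$ and those just added. Map it to a least element of $Z$.
\end{enumerate}
New elements get the colour of their image. Thus $h$ remains a homomorphism, and its first component is the required homomorphism for the upper bounds of each new element. The execution creates a point $y$ with the directed upward closed set $F_y:=\bigcup_iF_i$. For $w\in F_y$ let $\tau_y(w)$ be the second component of $h(w)$. All these types contain the same variables, and we make exactly these variables true at $y$.

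The opens of our model are the sets $\widehat u:=\{y:u\in F_y\}$. As $L\top\in\col(u)$, there is a task at $u$. Its two executions give points $y,y'$ with $F_y\cap F_{y'}=\up u$. Hence $\widehat u\neq\emptyset$, and $\widehat u\subseteq\widehat w$ iff $u\leq w$.

Next we show that any two elements with a common lower bound have a meet, that is, a greatest lower bound. Suppose that this holds at some moment and that we add an element whose set of strict upper bounds is upward closed and closed under the existing meets. Then the existing meets are preserved, and the new element is the meet of any two old elements above it that had no common lower bound. So the property persists. In step 1 the set $\up w$ is closed under meets. The set in step 2 is closed under the existing meets because $F_i$ has the form $\up v$ and the elements added in step 1 are minimal at that moment. As meets never change, the property passes to limits.

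Each $F_y$ is directed and upward closed, hence closed under meets. Therefore $\widehat u\cap\widehat w$ is either empty or the open belonging to the meet of $u$ and $w$. We have constructed an intersection space.

Finally, for $w\in F_y$ and subformulas $\psi$ of $\varphi$,
\[ y,\widehat w\models\psi\iff\psi\in\tau_y(w). \]
We use induction on $\psi$. Variables and Boolean connectives are clear. If $\D\psi\in\tau_y(w)$ then step 1 provides a witness since $Z$ is fulfilling. Conversely, if $\psi\in\tau_y(w')$ with $w'\leq w$ then $\D\psi\in\tau_y(w')$ and $\tau_y(w')\leq\tau_y(w)$. If $L\psi\in\tau_y(w)$ then \eqref{eq:task} provides a witness. Conversely, $\psi\in\tau_{y'}(w)$ implies $L\psi\in\col(w)\subseteq\tau_y(w)$. Thus $\varphi$ holds at $(y,\widehat{u_0})$ for a point $y$ created by the task $(u_0,t_0)$.

\subsection{Systems of Chains}\label{sub:systems}

From now on until the end of this section all models are directed. A \emph{system} is a finite partial order $C$ with a least element, together with chains $\gamma_c$ for $c\in C$ such that $c'\leq c$ implies $\gamma_{c'}\leq\gamma_c$. Its diagram is
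\[ D(C):=\{(c,e): c\in C,\ e\in E(\gamma_c)\}, \]
preordered by the first component and coloured by the second. The \emph{members} of $C$ are the members of its chains. We write $\gamma_C$ for the chain of the least element and put $\Dem(C):=\Dem(\gamma_C)$ and $\Typ(C):=\Typ(\gamma_C)$. A lower bound of $\gamma_C$ is contained in all members of $C$.

To \emph{append} a chain means to add it as a new least element. A \emph{growth step} attaches below every $c\in C$ a tree of new elements, with at most $T^2+1$ levels and with branching at most $T^2$, and then appends a chain. The elements of these trees are called \emph{tree elements}. The strict upper bounds of a tree element are exactly its parent and the upper bounds of its parent, where the parent of the root is $c$.

The next lemma is a selective filtration for several runs at once.

\begin{lemma}\label{lem:grow}
Let $C$ be a system in a model $M$, let $I\subseteq\cO$ be directed and contain all members of $C$, and let $W\in I$. Let $Z_1,\ldots,Z_m\subseteq I\otimes\Theta$ be fulfilling, where $0\leq m\leq T$. Suppose that for each $i$ there is a type $f_i$, below all types occurring in $Z_i$, such that $(V,f_i)\in Z_i$ for cofinally many $V\in I$. Suppose that $(M,I,Z_1,\ldots,Z_m)$ is saturated.

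Then a growth step leads to a system $C'$ with members in $I$ and with these properties.
\begin{enumerate}
\item $\gamma_{C'}(0)\subseteq W$, and $E(\gamma_{C'})$ contains every colour that occurs cofinally in $I$.
\item Let $C''$ be $C$ or $C'$, let $V\in I$ be a lower bound of $\gamma_{C''}$, and let $x\in V$. If some $Z_i$ contains $(U,\tp(x,U))$ for $U=V$ and for all members $U$ of $C''$ then $D(C')$ answers $(D(C''),\tp(x,V))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\in I$ put
\[ \lambda(U):=\{(i,\tau):(U,\tau)\in Z_i\},\qquad S(U):=\bigcup\{\lambda(V):V\in I,\ V\subseteq U\}. \]
These sets have at most $T^2$ elements. By saturation, every chain $\gamma$ in $I$ has a lower bound $U\in I$ with $S(U)=S(\gamma)$, and every countable subset of $I$ has a lower bound in $I$. Let $\lambda^\infty(\gamma)$ be the set of pairs that lie in $\lambda(\gamma(k))$ for infinitely many $k$. In a partial order of chains, call $c$ \emph{complete} if every element of $S(\gamma_c)$ lies in $\lambda^\infty(\gamma_{c'})$ for some $c'\leq c$.

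We claim that for every $U\in I$ there is a tree of chains in $I$, with at most $|S(U)|+1$ levels and branching at most $T^2$, all of whose elements are complete and whose root chain $\gamma$ satisfies $\gamma(0)\subseteq U$ and $S(\gamma)=S(U)$. We use induction on $|S(U)|$. Take a stable $U'\subseteq U$ and a chain $\gamma$ as in Lemma~\ref{lem:stable}. Let $U''\in I$ be a lower bound of $\gamma$ with $S(U'')=S(U)$. For each $\xi\in S(U)\setminus\lambda^\infty(\gamma)$ choose $V\subseteq U''$ in $I$ with $\xi\in\lambda(V)$. Since $\xi\notin J(U')$, we have $S(V)\subsetneq S(U)$. Attach the tree for $V$ below $\gamma$. As $\xi\in S(V)$ and the root of that tree is complete, the new root becomes complete. This proves the claim.

For each $c\in C$ choose a lower bound $U\in I$ of $\gamma_c$ with $S(U)=S(\gamma_c)$ and attach the tree for $U$ below $c$. This makes $c$ complete. Choose $W'\subseteq W$ in $I$ below all members obtained so far and so small that $S(W')$ is the least value of $S$ on $I$. Every element of $S(W')$ then occurs cofinally in $I$. Append a chain in $I$ that starts at $W'$ and on which all these elements and all cofinal colours occur infinitely often. Call the new least element $\bot$. In the resulting system $C'$ all elements are complete, and property~1 holds.

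We show that
\[ \widehat Z_i:=\{((c,\col(\tau)),\tau): c\in C',\ (i,\tau)\in\lambda^\infty(\gamma_c)\} \]
is a run in $D(C')$. It has the least element $((\bot,\col(f_i)),f_i)$. Let $(i,\tau)\in\lambda^\infty(\gamma_c)$ and $\D\psi\in\tau$. Choose $k$ with $(\gamma_c(k),\tau)\in Z_i$ and $S(\gamma_c(k))=S(\gamma_c)$. As $Z_i$ is fulfilling, there is $\tau'\leq\tau$ with $\psi\in\tau'$ and $(i,\tau')\in S(\gamma_c)$. Completeness of $c$ gives the required element of $\widehat Z_i$.

For property 2 let $t:=\tp(x,V)$. For $(c,e)\in D(C'')$ choose a type $\tau_{c,e}$ of colour $e$ that $x$ takes infinitely often on $\gamma_c$. Then $((c,e),\tau_{c,e})\in\widehat Z_i$ and $\tau_{c,e}\geq t$. If $c'\leq c$ then every member of $\gamma_c$ contains a tail of $\gamma_{c'}$, so $\tau_{c',e'}\leq\tau_{c,e}$. Thus we have a homomorphism from $D(C'')$ to $\widehat Z_i$. Moreover, $(i,t)\in S(\gamma_{C''})$. By completeness $\widehat Z_i$ has an element $((c',\col(t)),t)$ with $c'\leq c$ for all $c\in C''$. It lies below the image of the homomorphism.
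\end{proof}

\begin{definition}
Let $C$ be a system. A point $x$ is \emph{heavy} for $C$ if $\Typ(U)\supseteq\Typ(C)$ for all $U\in\cN(x)$. The system is \emph{tight} if $E(\gamma)\subseteq E(\gamma_C)$ for all $\gamma\leq\gamma_C$ with $\Dem(\gamma)=\Dem(C)$. It is \emph{closed} if
\begin{enumerate}
\item[(C1)] $E(\gamma)\subseteq E(\gamma_C)$ for all $\gamma\leq\gamma_C$ with $\Typ(\gamma)=\Typ(C)$, and
\item[(C2)] $D(C)$ answers $(D(C),\tp(x,V))$ whenever $V$ is a lower bound of $\gamma_C$ and $x\in V$ is heavy.
\end{enumerate}
\end{definition}

Closed systems are tight. In a saturated model any system $C$ can be made tight without changing $\Dem(C)$. Take a lower bound of $\gamma_C$ as in Lemma~\ref{lem:dem}.2, apply Lemma~\ref{lem:stable} to it with $I=\cO$, $S=\Dem$, and $\lambda(V)=\{\col(V)\}$, and append the resulting chain. We call this \emph{padding}.

\begin{lemma}\label{lem:close}
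Let $C$ be a system in a saturated model $M$. In some saturated elementary extension of $M$, a growth step leads from $C$ to a closed system $C'$ with $\Typ(C')=\Typ(C)$.
\end{lemma}

\begin{proof}
Put $A:=\Typ(C)$. Let $\lambda(V)$ consist of $\col(V)$ and of the types $\tp(x,V)$ of the heavy points $x\in V$; here colours and types are regarded as different objects. By Lemma~\ref{lem:dem}.2 and Lemma~\ref{lem:stable}, applied with $I=\cO$ and $S=\Typ$, there is a stable lower bound $W_0$ of $\gamma_C$ with $\Typ(W_0)=A$. Let $J:=J(W_0)$, and let $t_1,\ldots,t_m$ be the types in $J$. Then
\begin{equation}\label{eq:J}
\lambda(V)\subseteq J\text{ for all opens $V\subseteq W_0$ with }\Typ(V)=A.
\end{equation}

Let $\xi_0,\xi_1,\ldots$ list every element of $J$ infinitely often. We define countable families $I_0\subseteq I_1\subseteq\cdots$ of opens such that $I_j$ has a least element $W_j$ with $\Typ(W_j)=A$. The family $I_0$ consists of $W_0$ and the members of $C$. Given $I_j$, stability yields $V_j\subseteq W_j$ with $\Typ(V_j)=A$ and $\xi_j\in\lambda(V_j)$.
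\begin{itemize}
\item If $\xi_j$ is a colour, put $I_{j+1}:=I_j\cup\{V_j\}$.
\item If $\xi_j$ is a type, choose a heavy $x_j\in V_j$ with $\tp(x_j,V_j)=\xi_j$. Choose a neighbourhood $V_j'\subseteq V_j$ at which $x_j$ has a final type $g_j$. By adding witnesses, extend $I_j\cup\{V_j,V_j'\}$ to a countable $I_j'\subseteq\cN(x_j)$ for which
\[ Y_j:=\{(U,\tp(x_j,U)):U\in I_j'\} \]
is fulfilling. By directedness and saturation, $I_j'$ has a lower bound $W_{j+1}\in\cN(x_j)$. As $x_j$ is heavy, $\Typ(W_{j+1})=A$. Put $I_{j+1}:=I_j'\cup\{W_{j+1}\}$.
\end{itemize}
The family $I:=\bigcup_jI_j$ is directed, all $U\in I$ satisfy $\Typ(U)\supseteq A$, and the colours in $J$ occur cofinally in $I$. For each $i$ choose $f_i$ such that $\xi_j=t_i$ and $g_j=f_i$ for infinitely many $j$. Let $Z_i$ be the union of the sets $Y_j$ for these $j$. Then $Z_i$ and $f_i$ are as required in Lemma~\ref{lem:grow}. Taking $x=x_j$ and $V=V_j$ for a large such $j$ shows in addition:
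\begin{quote}
$(*)$ For every $i$ and every finite $F\subseteq I$ there are a lower bound $V\in I$ of $F$ and $x\in V$ such that $\tp(x,V)=t_i$ and $(U,\tp(x,U))\in Z_i$ for all $U\in F\cup\{V\}$.
\end{quote}

Pass to a saturated elementary extension of $(M,I,Z_1,\ldots,Z_m)$. All properties just listed, and also \eqref{eq:J}, are expressed by first-order formulas and remain true. By saturation, $(*)$ now holds for countable $F$. Apply Lemma~\ref{lem:grow} with $W=W_0$ to obtain $C'$. The chain $\gamma_{C'}$ lies in $I$ and inside $W_0$, so $\Typ(C')=A$. All colours in $J$ belong to $E(\gamma_{C'})$, so \eqref{eq:J} gives (C1).

For (C2), let $V$ be a lower bound of $\gamma_{C'}$ and let $x\in V$ be heavy. Then $\Typ(V)=A$, and by \eqref{eq:J} we have $\tp(x,V)=t_i$ for some $i$. Apply $(*)$ to the set of members of $C'$. Property 2 of Lemma~\ref{lem:grow}, with $C''=C'$, shows that $D(C')$ answers $(D(C'),t_i)$.
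\end{proof}

\begin{lemma}\label{lem:answer}
Let $C$ be a closed system in a saturated model, and let $t\in\Typ(C)$. If $D(C)$ does not answer $(D(C),t)$ then a growth step leads to a system $C'$ such that $D(C')$ answers $(D(C),t)$ and $\Typ(C')\subsetneq\Typ(C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dem}.2 there are a lower bound $V$ of $\gamma_C$ and $x\in V$ with $\tp(x,V)=t$. By (C2), $x$ is not heavy. Choose $W\in\cN(x)$ with $\Typ(W)\not\supseteq\Typ(C)$. Apply Lemma~\ref{lem:grow} with $I=\cN(x)$, with $Z_1=\{(U,\tp(x,U)):U\in I\}$, and with a final type $f_1$ of $x$. The expansion by $I$ and $Z_1$ is saturated because both are definable from $x$. Property 1 gives the strict inclusion, and property 2 with $C''=C$ gives the answer.
\end{proof}

\subsection{Existence of a Small Tableau}\label{sub:small}

Let $\varphi$ hold at $(x,U)$ in a directed model, which we may assume to be saturated. With every node $a$ we associate a saturated model and a tight system $C_a$ in it. We put $D_a:=D(C_a)$ and $B_a:=\Dem(C_a)$. The model of a child will be an elementary extension of the model of its parent.

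At the root we pad the system consisting of the constant chain $U,U,\ldots$. Then (T0) holds. At a node $a$ we treat each demand in $B_a$ as follows, which ensures (T2).
\begin{enumerate}
\item The demand is $(E\pi,t)$ with $E\subseteq E(\gamma_{C_a})$. Then $(\pi,t)\in B_a$, and $D_a+E\pi\to D_a+\pi$ by mapping $E$ into the least cluster of $D_a$. No child is needed.
\item The demand is $(E\pi,t)$ with $E\not\subseteq E(\gamma_{C_a})$. Append the chain given by Lemma~\ref{lem:dem}.3 and pad. This yields a child $b$ with $(\pi,t)\in B_b$ and $D_a+E\pi\to D_b+\pi$. As $C_a$ is tight, $B_b\subsetneq B_a$. If $C_a$ is closed then even $\Typ(C_b)\subsetneq\Typ(C_a)$.
\item The demand is $(\varepsilon,t)$, and $C_a$ is not closed. Lemma~\ref{lem:close} yields a child $b$ such that $C_b$ is closed, $(\varepsilon,t)\in B_b$, and $D_a\to D_b$.
\item The demand is $(\varepsilon,t)$, and $C_a$ is closed. If $D_a$ answers $(D_a,t)$, no child is needed. Otherwise apply Lemma~\ref{lem:answer} and pad. This yields a child $b$ such that $D_b$ answers $(D_a,t)$ and $\Typ(C_b)\subsetneq\Typ(C_a)$.
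\end{enumerate}

Along a branch the sets $B_a$ and $\Typ(C_a)$ decrease. The second set decreases strictly after every closed system, so a branch contains at most $T$ closed systems. A growth step occurs only in case 3, which leads to a closed system, and in case 4, which starts from one. Hence a branch contains at most $2T$ growth steps. Case 2 occurs on a branch at most as often as there are demands. So the tree is finite and has height $2^{2^{O(n)}}$. Case 2 adds two elements to the system, and cases 3 and 4 multiply its size by a factor $2^{2^{O(n)}}$. Thus all diagrams have size $2^{2^{O(n)}}$.

It remains to check (T1). Let $d=(c,e)\in D_a$ and $L\psi\in e$. Follow parents upward from $c$ until an element $c_0$ is reached that is not a tree element. This gives a sequence $c_0>c_1>\cdots>c_k=c$ with $k\geq0$. Each growth step contributes at most $T^2+1$ of the elements $c_1,\ldots,c_k$, so $k\leq\ell$. Let $b$ be the node on the branch at which $c_0$ was introduced. Then $c_0$ is the least element of $C_b$, or it was the least element just before padding. In either case $\Dem(\gamma_{c_0})=B_b$.

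Put $\pi:=E(\gamma_{c_1})\ldots E(\gamma_{c_k})$. Since $\up c=\up c_0\cup\{c_1,\ldots,c_k\}$ and $\up c_0\subseteq C_b$, we have $\up d\to D_b+\pi$. Choose a member $V$ of $\gamma_c$ of colour $e$ with $\Dem(V)=\Dem(\gamma_c)$. Some point has a type $t$ at $V$ with $\psi\in t$. Then $\col(t)=e$ and $(\varepsilon,t)\in\Dem(\gamma_c)$. Applying Lemma~\ref{lem:dem}.1 $k$ times gives $(\pi,t)\in B_b$. This proves (T1) and completes the proof of Proposition~\ref{prop:tab}.

\section{Reduction of Alternating Turing Machines Working in Doubly Exponential Time to Intersection Spaces}\label{sec:lower}

We turn to the lower bound in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Satisfiability in intersection spaces is $\TEXP$-hard under logspace reduction.
\end{theorem}

By Theorem~\ref{thm:upper} we may work with directed spaces. We first replace the machine by a game. Then we show that formulas can describe a simple kind of program, and we write a program that plays the game.

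\subsection{A Tiling Game}

We use a variant of the tiling games of Chlebus~\cite{Chl}. An instance consists of a number $q$ in unary, a finite set $\Delta$ of tiles, subsets $\Delta_0,\Delta_1$, a tile $c_0$, and relations $\mathcal H,\mathcal V\subseteq\Delta^2$. Put $m:=2^q$ and $N:=2m$. For $i=1,\ldots,2^N-1$, Adam names $e\in\{0,1\}$ and then Eve chooses $c_i\in\Delta_e$. Eve wins if $(c_i,c_{i+1})\in\mathcal H$ and $(c_i,c_{i+2^m})\in\mathcal V$ whenever both indices are less than $2^N$.

\begin{lemma}
It is $\TEXP$-hard under logspace reduction to decide whether Eve has a winning strategy.
\end{lemma}

\begin{proof}
Take an alternating one-tape machine that accepts or rejects an input $w$ after fewer than $2^m-2$ steps, where $q$ is polynomial in $|w|$ and $|w|<2^m-2$. We may assume that it never moves left of its first cell, has two transitions $\delta_0,\delta_1$ in every situation, does not move its head in universal states, and repeats an accepting configuration forever.

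Use the usual Wang tiles. The upper and lower edge of a tile show one cell before and after one step, and the side edges show the state and direction of a passing head. Omit the tiles that show the rejecting state. Add wall tiles, which match only walls vertically and which the head cannot pass. Add initial tiles, whose upper edges match nothing. Among them is $c_0$, which has a wall as its lower edge and which forces, through the side edges, that the lower edges up to the next wall show the initial configuration. Let $\mathcal H$ and $\mathcal V$ be the matching relations. Let $\Delta_e$ contain all tiles except those that apply $\delta_{1-e}$ in a universal state. These data are computable in logarithmic space.

Cut a play into rows of length $2^m$. If Eve wins it then the first column is a wall, and the columns before the next wall show a computation that does not reject and in which Adam made the universal choices. So Adam can win if the machine rejects. If it accepts, Eve wins by following an accepting strategy and using walls only in the first column.
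\end{proof}

A play will be stored in a decreasing sequence of opens. Since inclusion is transitive, we can only test for subsequences, and we need a way to address a position by such tests. Let $\nu(i)$ be the position of the lowest one in the binary representation of $i\geq 1$. With new symbols $\lb a(0),\ldots,\lb a(N-1)$, called separators, put
\[ \mathrm{word}(c_0\ldots c_i):=c_0\,\lb a(\nu(1))\,c_1\,\lb a(\nu(2))\,c_2\ldots\lb a(\nu(i))\,c_i . \]
The separators form the well-known ruler sequence. For $i<2^N$ and $c\in\Delta$, the word $\mathrm{pat}(i,c)$ consists of the symbols $\lb a(p)$ for which bit $p$ of $i$ is $1$, with $p$ decreasing, then $c$, then the symbols $\lb a(p)$ for which bit $p$ of $i$ is $0$, with $p$ increasing.

\begin{lemma}\label{lem:ruler}
$\mathrm{pat}(i,c)$ is a subsequence of $\mathrm{word}(c_0\ldots c_{2^N-1})$ iff $c=c_i$.
\end{lemma}

\begin{proof}
Number the separators $1,\ldots,2^N-1$, and give the two ends of the word the numbers $0$ and $2^N$. If $j<2^N$ is divisible by $2^{p+1}$ then the first $\lb a(p)$ after number $j$ has number $j+2^p$. So the leftmost embedding of the part of $\mathrm{pat}(i,c)$ before $c$ ends at number $i$. We have $\nu(2^N-j)=\nu(j)$, and the zeros of $i$ are the ones of $2^N-1-i$. By symmetry, the rightmost embedding of the part after $c$ begins at number $i+1$. The only symbol in between is $c_i$.
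\end{proof}

\subsection{Programs and Shared Variables}

A \emph{label} is a pair of a tag from a finite set and a number $p\in\{0,\ldots,N\}$. There are special labels $\lb{start}$ and $\lb{nil}$. A \emph{rule} has the form $\mu\Rightarrow\Phi$, where $\mu$ is a label and $\Phi$ is built from labels with $\neg$, $\wedge$, and $\D$. A \emph{program} is a finite set of rules in which $\lb{nil}$ does not occur.

A \emph{solution} is a partial order $O$ with one label on each element and with a greatest element $o$, labelled $\lb{start}$, that satisfies the following condition. For every rule $\mu\Rightarrow\Phi$ and every $u$ labelled $\mu$ there is a directed upward closed set $F\subseteq O$ with $u\in F$ and $F,o\models\Phi$. Here $\D$ ranges over the smaller or equal elements of $F$.

Programs are given by \emph{schemata}. A schema stands for one rule for each $p$ in an interval. The left side has a fixed tag and the number $p$. Each label on the right side has a fixed tag, and its number is a constant or one of $p-1,p,p+1$. Numbers are written in binary.

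\begin{lemma}\label{lem:prog}
From a program given by schemata one can compute in logarithmic space a formula that is satisfiable in a directed space iff the program has a solution.
\end{lemma}

\begin{proof}
Code labels by bit vectors, with one field for the tag and one for the number. Following \cite{HK2}, we store bits in \emph{shared variables}, formulas whose values depend only on the open. The formulas used there cannot vary freely in directed spaces. We use instead
\[ \alpha_i:=L\bigl(A_i\wedge\neg\D(LM\wedge\neg LB)\bigr) \]
with variables $A_i$, $B$, $M$. The label of an open is the one coded by the values of the $\alpha_i$, or $\lb{nil}$ if they do not form a code.

Take a variable $R_s$ for each schema $s$ and a vector $\underline X$ of variables for a number. Let $\Phi_s$ be the right side of $s$ in which each label is replaced by the statement that the $\alpha_i$ code this label, with $p$ read from $\underline X$. Let $\fm{left}_s$ say that the $\alpha_i$ code a left side of $s$. Let $\fm{same}$ say that their number field equals $\underline X$, and let $\fm{start}$ say that they code $\lb{start}$. Our formula is
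\[ LB\wedge\fm{start}\wedge\bigwedge_s K\Box\bigl((LB\wedge\fm{left}_s)\to L(B\wedge R_s\wedge\fm{same})\bigr)\wedge\bigwedge_sK\bigl((B\wedge R_s)\to\Phi_s\bigr). \]
It involves only comparisons and increments of binary numbers and can be written with a fixed number of counters of logarithmic size.

Suppose that it holds at $(x,X)$ in a directed space. The opens that contain a $B$-point form a solution. Indeed, for such an open and an applicable rule the third conjunct gives a $B$-point $y$, and $F:=\cN(y)$ is as required by the fourth conjunct.

Conversely, let $O$ be a solution. We create points, each with an upward closed subset of $O$. Only the variables mentioned are true at them.
\begin{itemize}
\item For each $u$ and each applicable rule, from a schema $s$, a point with the set $F$ given by the solution. It satisfies $B$ and $R_s$ and stores the number of the label of $u$ in $\underline X$.
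\item For each $u$, a $B$-point with the set $\up u$.
\item For each $u$ and each bit $i$ that is $1$ in the code of its label, an $A_i$-point $y_{u,i}$ with the set $\up u$ and, for each $w>u$, an $M$-point $z_{u,i,w}$ with the set $\up w$.
\end{itemize}
Let $\widehat u$ consist of the points whose set contains $u$. Then $\widehat u\subseteq\widehat w$ iff $u\leq w$. The opens are the sets $\widehat u$, $\{y_{u,i}\}$, and $\{y_{u,i},z_{u,i,w}\}$. The last two are the least neighbourhoods of $y_{u,i}$ and $z_{u,i,w}$, and the $B$-points have directed sets. So the space is directed.

For $v\geq u$, the formula $\D(LM\wedge\neg LB)$ holds at $(y_{u,i},\widehat v)$ iff $u<w\leq v$ for some $w$, that is, iff $v\neq u$. Hence $\alpha_i$ holds at $\widehat v$ iff the point $y_{v,i}$ exists. Thus $\widehat v$ has the label of $v$. The opens satisfying $LB$ are exactly the sets $\widehat v$, and it follows that the formula holds at $\widehat o$.
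\end{proof}

\subsection{Construction of the Program}

Tiles and separators are labels. In the labels below, the argument that ranges up to $N$ is the number, and all other arguments belong to the tag. Let $\fm{tile}$ be the disjunction of all tiles, and put
\begin{align*}
\goto\mu&:=\Box\D\mu,\\
\fm{write}(r,p,b)&:=\Box\bigl(\lb{slot}(r,p)\to\D(\lb{bit}(r,p,b)\wedge\D\lb{slot}(r,p+1))\bigr),\\
\fm{mark}(\chi,\mu,\mu')&:=\Box\bigl((\chi\wedge\D\mu)\to\D\mu'\bigr).
\end{align*}
An initial part $c_0\ldots c_i$ of a play is represented by a decreasing sequence with the labels
\[ \lb{start}\ \ \mathrm{word}(c_0\ldots c_i)\ \ \lb{slot}(r,0)\,\lb{bit}(r,0,b_0)\,\lb{slot}(r,1)\ldots\lb{bit}(r,N-1,b_{N-1})\,\lb{slot}(r,N), \]
where $r=i\bmod2$ and $b_p$ is bit $p$ of $i$. We call such a sequence a \emph{record} of $c_0\ldots c_i$. The next record will branch off at $c_i$, so that the old counter does not lie above its end.

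In all rules $0\leq p<N$, the indices $r,e,b,k,h$ range over $\{0,1\}$, and $\bar r:=1-r$. The first group of rules creates records.
\begin{align*}
\lb{start}&\Rightarrow\D(c_0\wedge\D\lb{slot}(0,0))\wedge\goto\lb{init}(0)\tag{R1}\\
\lb{init}(p)&\Rightarrow\fm{write}(0,p,0)\wedge\goto\lb{init}(p+1)\tag{R2}\\
\lb{slot}(r,N)&\Rightarrow\goto\lb{scan}(r,0)\tag{R3}\\
\lb{scan}(r,p)&\Rightarrow\bigl(\D\lb{bit}(r,p,1)\to\goto\lb{scan}(r,p+1)\bigr)\\
&\qquad\wedge\bigl(\D\lb{bit}(r,p,0)\to\goto\lb{move}(r,p)\bigr)\tag{R4}\\
\lb{move}(r,p)&\Rightarrow\Bigl(\bigvee_{c\in\Delta_e}\Box\bigl((\fm{tile}\wedge\D\lb{slot}(r,0))\to\D(\lb a(p)\wedge\D(c\wedge\D\lb{slot}(\bar r,0)))\bigr)\Bigr)\\
&\qquad\wedge\goto\lb{inc}(r,0,1)\tag{R5}\\
\lb{inc}(r,p,k)&\Rightarrow\bigwedge_b\Bigl(\D\lb{bit}(r,p,b)\to\bigl(\fm{write}(\bar r,p,b\oplus k)\wedge\goto\lb{inc}(r,p+1,bk)\bigr)\Bigr)\tag{R6}
\end{align*}
Note that (R5) gives one rule for each move $e$ of Adam.

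The second group selects a possible violation of the winning condition. Rule (R7) is present for $d=0$ and all $(c,c')\notin\mathcal H$, and for $d=m$ and all $(c,c')\notin\mathcal V$. Rule (R8) is present for $d\in\{0,m\}$ and both values of $b$. In it, $b'$ and $k'$ are the bits such that $b'+2k'$ equals $b+k+1$ if $p=d$, and $b+k$ otherwise.
\begin{align*}
\lb{scan}(r,N)&\Rightarrow\D\lb{sym}(0,c)\wedge\D\lb{sym}(1,c')\wedge\goto\lb{pick}_d(0,0)\tag{R7}\\
\lb{pick}_d(p,k)&\Rightarrow\D\lb{adr}(0,p,b)\wedge\D\lb{adr}(1,p,b')\wedge\goto\lb{pick}_d(p+1,k')\tag{R8}
\end{align*}
A sequence of these rules that ends in $\lb{pick}_d(N,0)$ writes the tiles $c,c'$ and the bits of two addresses $i$ and $i+2^d<2^N$. Every such $i$ can be obtained. The corresponding \emph{patterns} are $\mathrm{pat}(i,c)$ for $h=0$ and $\mathrm{pat}(i+2^d,c')$ for $h=1$.

The third group searches for both patterns from right to left.
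\begin{align*}
\lb{pick}_d(N,0)&\Rightarrow\goto\lb{down}(N)\wedge\bigwedge_h\Box(\fm{tile}\to\D\lb{suf}(h,N))\tag{R9}\\
\lb{down}(p+1)&\Rightarrow\goto\lb{down}(p)\\
&\qquad\wedge\bigwedge_h\bigl(\D\lb{adr}(h,p,0)\to\fm{mark}(\lb a(p),\lb{suf}(h,p+1),\lb{suf}(h,p))\bigr)\\
&\qquad\wedge\bigwedge_h\bigl(\D\lb{adr}(h,p,1)\to\fm{mark}(\top,\lb{suf}(h,p+1),\lb{suf}(h,p))\bigr)\tag{R10}\\
\lb{down}(0)&\Rightarrow\goto\lb{up}(0)\wedge\bigwedge_{h,c}\bigl(\D\lb{sym}(h,c)\to\fm{mark}(c,\lb{suf}(h,0),\lb{pre}(h,0))\bigr)\tag{R11}\\
\lb{up}(p)&\Rightarrow\goto\lb{up}(p+1)\\
&\qquad\wedge\bigwedge_h\bigl(\D\lb{adr}(h,p,1)\to\fm{mark}(\lb a(p),\lb{pre}(h,p),\lb{pre}(h,p+1))\bigr)\\
&\qquad\wedge\bigwedge_h\bigl(\D\lb{adr}(h,p,0)\to\fm{mark}(\top,\lb{pre}(h,p),\lb{pre}(h,p+1))\bigr)\tag{R12}\\
\lb{up}(N)&\Rightarrow\neg(\D\lb{pre}(0,N)\wedge\D\lb{pre}(1,N))\tag{R13}
\end{align*}
The program consists of polynomially many schemata, which can be written in logarithmic space.

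To explain the third group, fix the word of a complete play and the two patterns. The labels $\lb{suf}(h,p)$ and $\lb{pre}(h,p)$, called \emph{marks}, stand for suffixes of pattern $h$. The suffix for $\lb{suf}(h,p)$ consists of the separators after the tile whose index is at least $p$. The suffix for $\lb{pre}(h,p)$ consists of the separators before the tile whose index is less than $p$, the tile, and everything after it. For a mark $\mu$, let $Q_\mu$ be the set of positions $v$ in the word such that the suffix for $\mu$ is a subsequence of the part of the word beginning at $v$. Then $Q_{\lb{suf}(h,N)}$ contains all positions. The symbols of a pattern are pairwise different. Hence, for each conjunct $\fm{mark}(\chi,\mu,\mu')$ selected by the written addresses and tiles,
\begin{equation}\label{eq:Q}
Q_{\mu'}=\{v:\text{ some position in $Q_\mu$ at or after $v$ satisfies $\chi$}\}.
\end{equation}
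By Lemma~\ref{lem:ruler}, both sets $Q_{\lb{pre}(h,N)}$ are nonempty iff $c_i=c$ and $c_{i+2^d}=c'$.

In view of Lemma~\ref{lem:prog} it remains to show that the program has a solution iff Eve has a winning strategy.

\subsection{Construction of a Solution}

Fix a winning strategy for Eve. We start with $o$ and execute every rule once at every element $u$ that carries its left side. An execution adds new elements such that $F:=\up u\cup\{\text{new elements}\}$ is upward closed, has a least element, and satisfies the right side. New elements are never placed above old ones, so different executions do not interfere. Placing an element \emph{directly below} $v$ means that its strict upper bounds are those in $\up v$.

An execution evaluates the tests $\D\lb{bit}$, $\D\lb{adr}$, and $\D\lb{sym}$ in the antecedents of the rule in $\up u$. It then makes the following additions, as far as the rule requires them.
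\begin{itemize}
\item For (R1), a path $c_0>\lb{slot}(0,0)$ directly below $o$.
\item For $\fm{write}(r,p,b)$, a path $\lb{bit}(r,p,b)>\lb{slot}(r,p+1)$ directly below the element of $\up u$ labelled $\lb{slot}(r,p)$.
\item For (R5), a path $\lb a(p)>c>\lb{slot}(\bar r,0)$ directly below the lowest tile in $\up u$, where $c$ is Eve's reply to $e$.
\item For (R7) and (R8), the required elements $\lb{sym}$ and $\lb{adr}$ directly below $o$.
\item For (R9), the two marks directly below the lowest tile. For $\fm{mark}(\chi,\mu,\mu')$, an element labelled $\mu'$ directly below the last position in $Q_{\mu'}$, provided that this set is nonempty.
\item Finally, for $\goto\mu$, an element labelled $\mu$ below $\up u$ and below all the new elements.
\end{itemize}

We verify by induction that these instructions are well defined and satisfy the rules. The invariant is that, for each element $u_0$ labelled $\lb{slot}(r,N)$, the set $\up u_0$ is exactly a record of an initial part $c_0\ldots c_i$ of a play that follows Eve's strategy. Rules (R1) and (R2) produce the record of $c_0$.

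Consider a sequence of gotos starting at such a $u_0$. The set $\up u$ of its current element $u$ consists of the record and the elements added along this sequence. In particular, for each $p$ it contains exactly one element $\lb{bit}(r,p,b)$. If $i<2^N-1$ then (R3) and (R4) lead to $\lb{move}(r,p)$, where $p=\nu(i+1)$ is the position of the lowest zero of $i$. Rule (R5) is satisfied because all old tiles lie above the new path and the new tile does not lie above $\lb{slot}(r,0)$. At each execution of (R6) there is exactly one element $\lb{slot}(\bar r,p)$, and the new path is extended by bit $p$ of $i+1$. It ends in an element $\lb{slot}(\bar r,N)$ whose upper bounds form the record of $c_0\ldots c_ic$.

If $i=2^N-1$ then $\lb{scan}(r,N)$ is reached, and (R7) and (R8) write one pair of tiles and one bit for each place of each address. The label $\lb{pick}_d(N,1)$ has no rule. After $\lb{pick}_d(N,0)$, a mark $\mu$ is created iff $Q_\mu\neq\emptyset$, and its strict upper bounds are then $o$ and the positions in $Q_\mu$. By \eqref{eq:Q}, this satisfies the conjuncts $\fm{mark}(\chi,\mu,\mu')$ in which $\chi$ is a tile or a separator.

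For $\chi=\top$ we make one adjustment, since the element labelled $\mu$ must itself lie above a mark $\mu'$. In this case $Q_{\mu'}=Q_\mu$, and we place $\mu'$ directly below the element labelled $\mu$ instead. The conjunct is then satisfied. The positions of the word above any mark $\mu$ are still exactly those in $Q_\mu$, so the other conjuncts are not affected.

Finally, (R13) holds with $F=\up u$. Eve has won the play, so at least one of the two sets $Q_{\lb{pre}(h,N)}$ is empty.

\subsection{Existence of a Winning Strategy}

Let $O$ be a solution. Suppose that $F$ witnesses a rule at $u$ and satisfies $\goto\mu$. Then $F$ contains $\up u$. As $F$ is directed, below $u$ and any finitely many further elements of $F$ there is an element labelled $\mu$. Thus we can follow a sequence of gotos in such a way that all elements found so far lie above the current element, and hence belong to all later witnessing sets. The tests for these elements succeed. Other tests may succeed too, but this only imposes further conjuncts, which we ignore.

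Following (R1) and (R2) we find a record of $c_0$ in $O$. Suppose that $O$ contains a record of $c_0\ldots c_i$ with $i<2^N-1$, and let $e\in\{0,1\}$. From its last element, (R3) and (R4) lead to $\lb{move}(r,\nu(i+1))$. Rule (R5) for $e$ gives a path $\lb a(\nu(i+1))>c>\lb{slot}(\bar r,0)$ below the element $c_i$, with $c\in\Delta_e$. By (R6) this path continues with the bits of $i+1$. So $O$ contains a record of $c_0\ldots c_ic$. Hence Eve can play so that $O$ always contains a record of the current position.

Suppose that she loses such a play because of the tiles $c_i$ and $c_{i+2^d}$. From the record of the complete play we reach $\lb{scan}(r,N)$. We follow the instances of (R7) and (R8) that write these two tiles and their addresses, and then (R9) to (R12). By induction, using \eqref{eq:Q}, we find an element labelled $\mu$ below each position in $Q_\mu$, for every mark $\mu$. Both sets $Q_{\lb{pre}(h,N)}$ are nonempty. So we reach an element labelled $\lb{up}(N)$ that lies below elements labelled $\lb{pre}(0,N)$ and $\lb{pre}(1,N)$. This contradicts (R13). Theorem~\ref{thm:lower} is proved, and with it Theorem~\ref{thm:main}.

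\section{The Complexity of Topologic}\label{sec:top}

This section proves the first half of Theorem~\ref{thm:second}.

\begin{theorem}\label{thm:top}
Satisfiability in topological spaces, or equivalently in lattice spaces, is $\TOWER$-complete under elementary reduction.
\end{theorem}

We work in lattice spaces with $X\in\cO$. Let $g$ be a partial function on $X$ with finite range. Its \emph{germ} at $x$ is the set of values that $g$ takes in every neighbourhood of $x$. By closure under intersections, each neighbourhood of $x$ contains one in which $g$ takes no other values. We call such a neighbourhood \emph{small} for $g$.

\subsection{The Upper Bound}

The finite model property and the equivalence of lattice spaces and topological spaces are due to Georgatos~\cite{G2}. We give a short proof that provides the bound we need.

Let $\varphi$ have length $n$. Let $\rho_0(x)$ be the set of variables of $\varphi$ true at $x$. Let $G_d(x)$ be the germ of $\rho_d$ at $x$, and put $\rho_{d+1}(x):=(\rho_d(x),G_d(x))$. We claim that pairs $(x,U)$ and $(x',U')$, possibly in different lattice spaces, with $\rho_d(x)=\rho_d(x')$ and $\rho_d[U]=\rho_d[U']$ agree on the subformulas of $\varphi$ of $\D$-depth at most $d$.

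In the induction only $\D$ needs an argument. Suppose that the pairs agree for $d+1$, and let $x\in V\subseteq U$. For each value in $\rho_{d+1}[V]$ choose a point of $U'$ with this value, including $x'$. Let $V'\subseteq U'$ be a union of neighbourhoods of these points that are small for $\rho_d$. Then $\rho_d[V']=\bigcup_{y\in V}G_d(y)=\rho_d[V]$, as required.

Let $\varphi$ hold at $(x,X)$. Preorder $X':=\rho_n[X]$ by inclusion of the second components, let the downward closed sets be open, and read the variables from $\rho_0$. By induction on $j\leq n$, the point $\rho_n(y)$ has the same value of $\rho_j$ in $X'$ as $y$ has in $X$. The induction step is the equation
\[ G_j(y)=\{\rho_j(z):G_{n-1}(z)\subseteq G_{n-1}(y)\}\qquad(j<n). \]
Here $\supseteq$ holds because $\rho_{n-1}(z)\in G_{n-1}(z)$ and $\rho_{n-1}$ determines $\rho_j$. For $\subseteq$, choose $z$ in a neighbourhood of $y$ that is small for $\rho_{n-1}$. By the claim, $\varphi$ is satisfied in the finite topological space $X'$, which has at most $\tow(O(n))$ points. Exhaustive search gives the upper bound.

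\subsection{Construction of the Formula}

Given a first-order sentence $\vartheta$ about simple graphs and $k\geq2$ in unary, we construct in polynomial time a formula that is satisfiable iff $\vartheta$ has a model with at most $\tow(k-1)$ vertices. This suffices. The proof of Trakhtenbrot's theorem, combined with the usual interpretation of structures in graphs~\cite{EF}, turns a Turing machine and an input into a sentence that has no finite model if the machine does not accept, and otherwise a model of size polynomial in the running time.

We use nested bit vectors in the style of Stockmeyer~\cite{St}; G\"oller, Jung, and Lohrey~\cite{GJL} used such objects for products of modal logics. Each point has at most one \emph{level} $l$, given by variables $P_0,\ldots,P_k$, exactly one \emph{register} $r$, given by variables $R_1,\ldots,R_s$ with $s\geq2$, and a \emph{bit}, given by a variable $b$. Points satisfying a further variable $S$ are \emph{supply points}.

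All points of level $0$ have the same \emph{value}. The value $\val(x)$ of a point $x$ of level $l+1$ is the germ at $x$ of the function that maps each point of level $l$ to the pair of its value and its bit. Let $\Omega_l$ be the finite set of values of level $l$ in the model. A value of level $l+1$ is a subset of $\Omega_l\times\{0,1\}$. The model is \emph{$l$-functional} if, for all $j<l$, all values of level $j+1$ are total functions from $\Omega_j$ to $\{0,1\}$.

For propositional formulas $\alpha,\beta$ define
\begin{align*}
\fm{meet}_0(\alpha,\beta)&:=L(\alpha\wedge P_0)\wedge L(\beta\wedge P_0),\\
\fm{meet}_{l+1}(\alpha,\beta)&:=L\D\bigl(L(\alpha\wedge P_{l+1})\wedge L(\beta\wedge P_{l+1})\wedge\neg\fm{meet}_l(b,\neg b)\bigr),\\
\fm{one}_0(r)&:=L(R_r\wedge P_0),\\
\fm{one}_{l+1}(r)&:=L(R_r\wedge P_{l+1})\wedge\neg\fm{meet}_l(R_r\wedge b,R_r\wedge\neg b).
\end{align*}

\begin{lemma}\label{lem:meet}
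Let the model be $l$-functional, and let every point have a neighbourhood within its register.
\begin{enumerate}
\item $\fm{meet}_l(\alpha,\beta)$ holds at $U$ iff $U$ contains an $\alpha$-point and a $\beta$-point of level $l$ with the same value.
\item The truth of $\fm{one}_l(r)$ at $U$ depends only on the points of $U$ in register $r$. If it holds then those of level $l$ have exactly one value. We say that $U$ \emph{assigns} this value to $r$.
\item If $x\in U$ has level $l$ and register $r$ then $\fm{one}_l(r)$ holds at some neighbourhood $V\subseteq U$ of $x$ within register $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $l=0$ all this is clear. Let $l>0$, and let $x,y$ have level $l$. If their values differ at an argument $v$ then every open containing $x$ and $y$ contains points of level $l-1$ and value $v$ with both bits. By induction it satisfies $\fm{meet}_{l-1}(b,\neg b)$. If their values are equal then a union of small neighbourhoods of $x$ and $y$ contains only pairs from this one function and does not satisfy $\fm{meet}_{l-1}(b,\neg b)$. This proves 1. The same two arguments within register $r$, together with assertion 1 for $l-1$, prove 2 and 3.
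\end{proof}

Let $\fm{axioms}$ say that each point has at most one level and exactly one register, and let it contain the following conjuncts for all registers $r\neq r'$ and all levels for which they make sense.
\begin{gather}
LP_l\wedge L(S\wedge R_r)\wedge K(R_r\to\D KR_r),\label{ax0}\\
K\bigl(P_{l+1}\to\D\neg\fm{meet}_l(b,\neg b)\bigr),\label{ax1}\\
K\Box\bigl((P_{l+1}\wedge R_r\wedge\fm{one}_l(r'))\to\fm{meet}_l(R_r,R_{r'})\bigr),\label{ax2}\\
K\Box\bigl((S\wedge R_r\wedge\fm{one}_l(r'))\to\fm{meet}_l(R_r,R_{r'})\bigr).\label{ax3}
\end{gather}

The \emph{graph} of a $k$-functional model has the vertex set $\Omega_{k-1}$. Different vertices $u,v$ are adjacent iff $f(u)=f(v)=1$ for some $f\in\Omega_k$. Rewrite $\vartheta$ accordingly as a prenex sentence with variables $x_1,\ldots,x_s$, quantified in this order, where $x_r$ ranges over $\Omega_{l_r}$ and $l_r\in\{k-1,k\}$. We may assume $s\geq2$. Its atoms are $x_r=x_{r'}$, for vertices, and $x_r(x_{r'})=1$. Put
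\[ \fm{ok}_j:=\bigwedge_{r\leq j}\fm{one}_{l_r}(r)\wedge\bigwedge_{r>j}L(S\wedge R_r). \]
We define a translation $^*$ that commutes with the Boolean connectives by
\begin{align*}
(x_r=x_{r'})^*&:=\fm{meet}_{k-1}(R_r,R_{r'}),&(\exists x_j\,\theta)^*&:=L\D(\fm{ok}_j\wedge\theta^*),\\
(x_r(x_{r'})=1)^*&:=\fm{meet}_{k-1}(R_r\wedge b,R_{r'}),&(\forall x_j\,\theta)^*&:=K\Box(\fm{ok}_j\to\theta^*).
\end{align*}
The desired formula is $\fm{axioms}\wedge\vartheta^*$. It has polynomial size.

\subsection{Correctness}

\begin{lemma}\label{lem:graph}
If $\fm{axioms}$ holds at $X$ then the model is $k$-functional, and $\vartheta^*$ holds at $X$ iff the graph of the model satisfies $\vartheta$.
\end{lemma}

\begin{proof}
Suppose that the model is $l$-functional. We first show that every $v\in\Omega_l$ occurs in every neighbourhood of every supply point. Let $v$ occur in register $r'$. By Lemma~\ref{lem:meet} some open $V$ within register $r'$ assigns $v$ to $r'$. Let $y$ be a supply point in a register $r\neq r'$, and let $W$ be any neighbourhood of $y$ within register $r$. Axiom \eqref{ax3} at $(y,W\cup V)$ shows that $v$ occurs in $W$. In particular $v$ occurs in a register other than $r'$. Repeating the argument covers the supply points of register $r'$.

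If $l<k$, the same argument with \eqref{ax2} shows that every $v\in\Omega_l$ occurs in every neighbourhood of every point of level $l+1$. So the values of level $l+1$ are total relations, and by \eqref{ax1} they are functions. By induction the model is $k$-functional.

If $\fm{ok}_j$ holds at $U$ then $U$ assigns values to $x_1,\ldots,x_j$. For $j=s$ the atoms are translated correctly. For equality this is Lemma~\ref{lem:meet}.1. For the other atoms, let $U$ assign $f$ to $r$ and $v$ to $r'$. Then register $r$ has a point in $U$ of level $k-1$, value $v$, and bit $f(v)$. By $\fm{one}_k(r)$ it has none with the other bit. So the translation holds iff $f(v)=1$.

Now let $\fm{ok}_{j-1}$ hold at $U$. Every $V\subseteq U$ satisfying $\fm{ok}_j$ extends the assignment made by $U$. Conversely, let $v\in\Omega_{l_j}$. For each $r$ choose an open inside $U$ and within register $r$ as follows. For $r<j$ it satisfies $\fm{one}_{l_r}(r)$. For $r=j$ it assigns $v$; this is possible because $U$ contains a supply point of register $j$. For $r>j$ it contains a supply point. The union of these opens satisfies $\fm{ok}_j$ and extends the assignment by $v$. Hence the quantifiers are translated correctly. As $\fm{ok}_0$ holds at $X$, the lemma follows.
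\end{proof}

In a $k$-functional model $|\Omega_l|\leq\tow(l)$. So, if $\fm{axioms}\wedge\vartheta^*$ is satisfiable then $\vartheta$ has a model with at most $\tow(k-1)$ vertices.

Conversely, let such a graph be given. Let $\Omega_0$ be a singleton and $\Omega_{l+1}:=\{0,1\}^{\Omega_l}$ for $l<k-2$. Identify the vertex set with a subset $\Omega_{k-1}$ of $\{0,1\}^{\Omega_{k-2}}$. Let $\Omega_k$ consist of the zero function and the characteristic functions of the edges. Take points $(r,l,v,\beta)$ of register $r$, level $l$, and bit $\beta$, for all $v\in\Omega_l$, and one supply point without a level for each register. Consider the partial order generated by
\[ (r,l,v,f(v))<(r,l+1,f,\beta) \]
and by placing each supply point above its whole register. The downward closed sets form a topology in which $(r,l,v,\beta)$ has the value $v$. So the model is $k$-functional, and its graph is the given one. Lemma~\ref{lem:meet} shows that $\fm{axioms}$ holds, and Lemma~\ref{lem:graph} gives $\vartheta^*$. This proves Theorem~\ref{thm:top}.

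\section{Reduction of the Tiling Problem to Union Spaces}\label{sec:union}

It remains to prove the second half of Theorem~\ref{thm:second}.

\begin{theorem}\label{thm:union}
Satisfiability in union spaces is $\Pi^0_1$-complete.
\end{theorem}

Union spaces form a finitely axiomatized class of two-sorted first-order structures, which gives the upper bound. For the lower bound, let $\Delta$ be a finite set of tiles with matching relations $\mathcal H$ and $\mathcal V$. It is $\Pi^0_1$-complete to decide whether $\mathbb N\times\mathbb N$ can be tiled~\cite{Be}. By K\"onig's lemma this is equivalent to the existence of tilings of all finite squares. A formula cannot isolate single points. We therefore treat opens like conditions in forcing and shrink them until they decide the relations that we need.

\subsection{Construction of the Formula}

We use four variables $X_0,X_1,Y_0,Y_1$, called \emph{registers}, for the even and odd columns and rows, and variables $E$, $G$, $S$. There are also \emph{relation variables}, each associated with a pair of registers. For $a,b\in\{0,1\}$ and $c\in\Delta$ these are $H_a$ with $(X_a,X_{1-a})$, $V_b$ with $(Y_b,Y_{1-b})$, and $T_{c,a,b}$ with $(X_a,Y_b)$. For a relation variable $\rho$ with the pair $(R,R')$ put
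\begin{align*}
\fm{good}(\rho)&:=LG\wedge LR\wedge LR',\\
\fm{test}(\rho)&:=L\D\bigl(\rho\wedge K(\rho\vee R\vee R')\bigr),\\
\fm{force}(\rho)&:=\fm{good}(\rho)\wedge K\Box(\fm{good}(\rho)\to\fm{test}(\rho)).
\end{align*}
Our formula says that no point satisfies two of $X_0,X_1,Y_0,Y_1,E$, and it contains the following conjuncts.
\begin{gather}
LG\wedge K\Box(G\to\D KE)\wedge L(S\wedge R)\wedge K\Box(R\to\D KR),\label{u1}\\
K\Box\bigl((LG\wedge LR\wedge L(S\wedge R'))\to L\D\fm{force}(\rho)\bigr),\label{u2}\\
K\Box\Bigl((LG\wedge LX_a\wedge LY_b)\to\bigvee_{c}L\D\fm{force}(T_{c,a,b})\Bigr),\label{u3}\\
K\Box\neg\bigl(\fm{force}(H_a)\wedge\fm{force}(T_{c,a,b})\wedge\fm{force}(T_{c',1-a,b})\bigr)\quad\text{for }(c,c')\notin\mathcal H,\label{u4}\\
K\Box\neg\bigl(\fm{force}(V_b)\wedge\fm{force}(T_{c,a,b})\wedge\fm{force}(T_{c',a,1-b})\bigr)\quad\text{for }(c,c')\notin\mathcal V.\label{u5}
\end{gather}
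In \eqref{u1}, $R$ is any register. In \eqref{u2}, $\rho$ is any $H_a$ or $V_b$, and $(R,R')$ is its pair.

\subsection{Construction of a Model}

Let a tiling of $\mathbb N\times\mathbb N$ be given. We take \emph{numbered} points $x_i$ satisfying $X_{i\bmod2}$ and $y_j$ satisfying $Y_{j\bmod2}$, a point $s_R$ satisfying $S$ and $R$ for each register, a point $g$ satisfying $G$ and $E$, and a point $e_\rho$ satisfying $\rho$ and $E$ for each relation variable.

Each $\rho$ denotes a relation between the numbered points of its two registers. For $H_a$ it consists of the pairs $(x_i,x_{i+1})$, for $V_b$ of the pairs $(y_j,y_{j+1})$, and for $T_{c,a,b}$ of the pairs $(x_i,y_j)$ such that $(i,j)$ carries $c$, in each case with the appropriate parities. The opens are all nonempty unions of the following sets: the singletons of numbered points, the set of all $R$-points for each register $R$, the set of all $E$-points, and the sets $\{e_\rho,u,v\}$ with $(u,v)$ in the relation $\rho$.

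An open that contains $e_\rho$ but not $g$ contains one of the sets $\{e_\rho,u,v\}$. Hence $\fm{test}(\rho)$ holds at $U$ iff $U$ contains $e_\rho$ and a pair in the relation $\rho$. An open satisfying $\fm{good}(\rho)$ contains all $E$-points and numbered points of both registers, and it can be shrunk to the $E$-points and any one such pair. So $\fm{force}(\rho)$ holds at $U$ iff $\fm{good}(\rho)$ holds and all pairs of numbered points of the two registers in $U$ are in the relation $\rho$.

Now \eqref{u1} and \eqref{u3} are clear. Formula \eqref{u2} holds because an open containing $s_{R'}$ contains all $R'$-points. Formulas \eqref{u4} and \eqref{u5} hold because adjacent tiles match.

\subsection{Existence of a Tiling}

Let the formula hold at $X$ in a union space. A \emph{piece of sort $R$} is an open consisting of $R$-points. A \emph{piece of sort $E$} is an open that consists of $E$-points and contains a $G$-point. Pieces of different sorts are disjoint. By \eqref{u1}, every neighbourhood of an $R$-point or a $G$-point contains a piece around this point.

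The formula $\fm{test}(\rho)$ is preserved when the open is enlarged. By closure under unions, $\fm{force}(\rho)$ therefore holds at $U$ iff $U$ contains pieces of the sorts $R,R',E$ and $\fm{test}(\rho)$ holds at the union of any three such pieces in $U$. Say that pieces $p,q,e$ of these sorts \emph{force} $\rho$ if $\fm{force}(\rho)$ holds at $p\cup q\cup e$. The characterization has two consequences.
\begin{enumerate}
\item If $\fm{force}(\rho)$ holds at $U$ then any three pieces of the right sorts in $U$ force $\rho$. In particular, forcing is preserved when pieces are shrunk.
\item If $p,q,e$ force $\rho$ then $\fm{force}(\rho)$ also holds at their union with a piece of a fourth sort.
\end{enumerate}

Fix $n$. Choose pieces $p_0,q_0,e$ of the sorts $X_0,Y_0,E$. Suppose that $p_i$ has been chosen, of sort $X_a$ with $a=i\bmod2$. Apply \eqref{u2} to the union of $p_i$, $e$, and a piece of sort $X_{1-a}$ containing an $S$-point. After shrinking $p_i$ and $e$ we obtain a piece $p_{i+1}$ such that $p_i,p_{i+1},e$ force $H_a$. In this way we construct $p_0,\ldots,p_n$, and likewise $q_0,\ldots,q_n$.

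Then, for each pair $i,j\leq n$ in turn, we apply \eqref{u3} to $p_i\cup q_j\cup e$ and shrink these three pieces so that they force $T_{c(i,j),\,i\bmod2,\,j\bmod2}$ for some tile $c(i,j)$. By the first consequence, nothing forced earlier is lost. At the end, the second consequence and \eqref{u4} at $p_i\cup p_{i+1}\cup q_j\cup e$ give $(c(i,j),c(i+1,j))\in\mathcal H$. In the same way \eqref{u5} gives the vertical condition. So every finite square can be tiled, which proves Theorem~\ref{thm:union}.

\end{document}
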